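\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Nb}{\overline{N}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\Gold}{\mathrm{Gold}}

\begin{document}

\title[Maximal spectral surfaces approach a catenoid or two discs]{Maximal spectral surfaces of revolution approach a catenoid or two discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among the surfaces of revolution spanning two coaxial circles, we study those with the largest $j$-th Dirichlet eigenvalue.
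Ariturk proved that they converge to a catenoid, provided this catenoid is the only area minimizer.
We show, without that hypothesis and with rates, that they approach an area minimizer, and we find the first two terms in the asymptotics of the maximal eigenvalue.
If two discs are the only area minimizer, then the discs are optimal up to an exponentially small error.
They are exactly optimal for a set of $j$ of density one, and they fail to be optimal for infinitely many $j$.
\end{abstract}

\maketitle

\section{Introduction}

A shape which optimizes the $j$-th eigenvalue of the Laplacian can rarely be identified, but it may have a simple limit as $j$ grows.
Bucur and Freitas~\cite{BF} proved that the limit is a disc for planar domains of fixed perimeter, and Antunes and Freitas~\cite{AF} proved that it is a square for rectangles of fixed area.
Ariturk~\cite{cat} introduced a problem of this type in which the limit solves the Plateau problem.
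This article treats the cases which he left open and makes his theorem quantitative.

Let $C_1$ and $C_2$ be circles in $\R^3$ with a common axis $\Gamma$ and positive radii $R_1$ and $R_2$.
Their total length is $P=2\pi(R_1+R_2)$.
We assume that the distance $h$ between their planes is positive, because for coplanar circles the flat annulus maximizes every eigenvalue~\cite{annulus,cat}.
Let $D_1$ and $D_2$ be the flat discs which the circles bound, and put $D=D_1\cup D_2$.
The Goldschmidt solution $\Sigma_\Gold$ is the union of $D$ and the segment of $\Gamma$ between the discs.

As in~\cite{cat}, let $\cS$ consist of the surfaces generated by rotating a rectifiable curve from $C_1$ to $C_2$ which lies in an open half-plane bounded by $\Gamma$.
This curve is the meridian, and it need not be simple.
It is classical that the area attains its minimum $A$ over $\cS\cup\{D\}$, that at most one minimizer belongs to $\cS$, and that such a minimizer is a catenoid $\Sigma_\cat$, see~\cite[Chapter IV]{Bl}.
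Depending on the circles, the minimizers are $\Sigma_\cat$ alone, $D$ alone, or both.

Write $\lambda_j(\Sigma)$ for the $j$-th Dirichlet eigenvalue of $\Sigma$, and put
\[
	\Lambda_j=\sup\big\{\lambda_j(\Sigma):\Sigma\in\cS\big\}.
\]
A maximizer is a surface $\Sigma_j$ in $\cS$ which attains this supremum.
Ariturk~\cite[Theorem 1.1]{cat} showed that
\begin{equation}
\label{exist}
	\text{a maximizer exists whenever } \Lambda_j>\lambda_j(D).
\end{equation}
His main theorem~\cite[Theorem 1.2]{cat} assumes that $\Sigma_\cat$ is the only area minimizer.
It states that maximizers exist for large $j$, that their areas tend to $A$, and that they tend to $\Sigma_\cat$ in the Hausdorff distance $d_H$.
It gives no rate, and he points out that his method yields nothing when $D$ minimizes area.

Our first two theorems hold for every pair of circles.
Constants depend only on the circles unless we say otherwise.

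\begin{Theorem}
\label{value}
Maximizers exist for infinitely many $j$, and
\begin{equation}
\label{expansion}
	\Lambda_j=\frac{4\pi j}{A}+\frac{P}{A}\sqrt{\frac{4\pi j}{A}}+O\big(j^{1/3}\log^3 j\big).
\end{equation}
\end{Theorem}

The argument in~\cite{cat} gives the leading term when $\Sigma_\cat$ is the only area minimizer.
The next theorem describes the maximizers themselves.

\begin{Theorem}
\label{shape}
If $j$ is large, then every maximizer $\Sigma_j$ satisfies one of the following alternatives.
\begin{enumerate}
\item[(a)] A catenoid $\Sigma_\cat$ minimizes area, and
\[
	\Area(\Sigma_j)-A\le Cj^{-2/3}\log^3 j,\qquad d_H(\Sigma_j,\Sigma_\cat)\le Cj^{-1/3}\log^{3/2}j.
\]
\item[(b)] The union of discs $D$ minimizes area, and
\[
	\Area(\Sigma_j)-A\le Cj^{-1/2},\qquad d_H(\Sigma_j,\Sigma_\Gold)\le Cj^{-1/4}.
\]
\end{enumerate}
Alternative {\rm(b)} occurs for at most $Cn^{5/6}$ indices $j\le n$.
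If $\Sigma_\cat$ and $D$ both minimize area, then {\rm(a)} occurs for infinitely many $j$.
\end{Theorem}

Thus, when the catenoid and the discs have the same area, the maximizers select the catenoid outside a set of indices of density zero.
We do not know whether (b) occurs infinitely often in that case, and we do not claim that the exponents are optimal.

When the discs are the only area minimizer, we can say much more than \eqref{expansion}.
Call an eigenvalue of $D$ radial if it has a rotationally invariant eigenfunction.

\begin{Theorem}
\label{discs}
Suppose $D$ is the only area minimizer.
Then for large $j$,
\begin{equation}
\label{expsmall}
	0\le\Lambda_j-\lambda_j(D)\le\exp\Big(-h\sqrt{\lambda_j(D)}+Cj^{1/4}\Big).
\end{equation}
The first inequality is strict if $\lambda_j(D)$ is radial and $\lambda_j(D)<\lambda_{j+1}(D)$.
For large $n$, the number of $j\le n$ which admit a maximizer lies between $C^{-1}n^{1/2}$ and $Cn^{5/6}$.
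For all other $j$, every $\Sigma$ in $\cS$ satisfies $\lambda_j(\Sigma)<\lambda_j(D)=\Lambda_j$.
\end{Theorem}

To prove these theorems, we show that a surface with a large $j$-th eigenvalue either has a long neck or lies near $\Sigma_\cat$.
A neck can be arbitrarily thin, so there is no compactness in the first case.
Instead we compare the surface with $D$ one Fourier mode at a time.
The surface can have fewer eigenvalues below a given level only in the invariant mode, and then only one fewer.
This loss forces both \eqref{expsmall} and (b).
In the second case we prove a two-term Weyl inequality which is uniform over rectifiable meridians.
The error caused by roughness is proportional to the square root of the excess area, so the excess area in the leading term absorbs it.

The comparison with $D$ builds on Ariturk's theorems that a disc~\cite{disc} and an annulus~\cite{annulus} maximize all eigenvalues among surfaces of revolution with the same boundary.
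Lemma~\ref{subsol} is a version of those theorems for Pr\"ufer angles.
That a thin tube behaves like a one-dimensional Dirichlet problem is familiar from the study of handles, see Ann\'e~\cite{An}.

Two-term Weyl laws with a power saving are known on several fixed surfaces, where they are proved by counting lattice points.
Kuznetsov and Fedosov~\cite{KF} and Colin de Verdi\`ere~\cite{CdV2} treated the disc, and Guo, M\"uller, Wang, and Wang~\cite{GMWW} treated planar annuli.
Colin de Verdi\`ere~\cite{CdV1} obtained a similar remainder on generic convex spheres of revolution.
We follow the same plan, with the Airy approximation of Langer and Olver~\cite{Ol} and Vinogradov's elementary idea of summing fractional parts over short blocks.
The difficulty here is that the surface varies with the eigenvalue and is only Lipschitz.
For recent work on asymptotic optimization over Euclidean domains, see Frank and Larson~\cite{FL}.

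The second section contains estimates valid for all meridians.
Surfaces with a neck are studied in the third section and surfaces near the catenoid in the fourth.
The three theorems are proved in the fifth section.

\section{Counting Eigenvalues on Rectifiable Surfaces}

This section fixes notation and proves three general facts.
Lemma~\ref{phase} counts zeros by means of an approximate solution of a Riccati equation.
Lemma~\ref{crude} is a one-term Weyl inequality for arbitrary meridians.
Lemma~\ref{monotone} shows that the height is monotone along a maximizer.

A meridian is a curve $\alpha=(F,G)$ from $(R_1,0)$ to $(R_2,h)$ with $F>0$.
We use the arc length $s\in[0,L]$ and the conformal parameter $t\in[0,T]$, defined by $dt=ds/F$.
Derivatives in $s$ are written with a prime, and derivatives in $t$ with a dot.
Then $|\alpha'|=1$ and $|\dot\alpha|=F$ almost everywhere, and
\[
	\Area(\Sigma)=2\pi\int_0^L F\,ds=2\pi\int_0^T F^2\,dt.
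\]
The spectrum of $\Sigma$ is the union over $k\in\Z$ of the eigenvalues $\mu^2$ of
\begin{equation}
\label{ode}
	\ddot u+q_ku=0,\qquad q_k=\mu^2F^2-k^2,
\end{equation}
with $u(0)=u(T)=0$.
This is the definition in~\cite[Section 2]{cat}, written in the variable $t$.

Let $N_k(\Sigma,\mu)$ be the number of eigenvalues of mode $k$ which are less than $\mu^2$, and let $N=\sum_kN_k$.
Let $\Nb_k$ and $\Nb$ count the eigenvalues which are at most $\mu^2$.
By Sturm's theorem, $N_k$ is the number of zeros in $(0,T)$ of a non-trivial solution of \eqref{ode} with $u(0)=0$.
For a disc, $\Nb_k(D_i,\mu)$ is the number of zeros of the Bessel function $J_{|k|}$ in $(0,\mu R_i]$.
By~\cite{KF,CdV2},
\begin{equation}
\label{discweyl}
	N(D,\mu)=\frac{\Area(D)\mu^2-P\mu}{4\pi}+O(\mu^{2/3}).
\end{equation}
We write $X\lesssim Y$ for $X\le CY$.

\begin{Lemma}
\label{phase}
Let $u$ be a non-trivial real solution of $\ddot u+qu=0$ on $[t_1,t_2]$.
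Let $\zeta$ be a complex Lipschitz function with $\Im\zeta>0$, and let $\phi$ be a continuous argument of $\dot u-\bar\zeta u$.
Then
\[
	|\dot\phi-\Im\zeta|\le\frac{|\dot\zeta+\zeta^2+q|}{\Im\zeta}.
\]
If $\phi(t_1)=0$, then $u$ has $\lceil\phi(t_2)/\pi\rceil-1$ zeros in $(t_1,t_2)$.
\end{Lemma}

\begin{proof}
Put $\psi=\dot u-\bar\zeta u$.
Then $\dot\psi=-\bar\zeta\psi-\overline{(\dot\zeta+\zeta^2+q)}\,u$ and $|\psi|\ge|u|\Im\zeta$.
The inequality follows from $\dot\phi=\Im(\dot\psi/\psi)$.
The angle $\phi$ is a multiple of $\pi$ exactly at the zeros of $u$, and it crosses these values upward.
\end{proof}

Define
\[
	\Phi_k=\int_0^T\sqrt{(q_k)_+}\,dt
\]
and
\[
	\cE_k=\int_{\{\mu F<|k|+2\}}\sqrt{(q_k)_+}\,dt+\int_{\{\mu F>|k|+1\}}\frac{\mu|\dot F|}{\mu F-|k|}\,dt.
\]
We sum these quantities by means of the following estimates, valid for $X>0$:
\begin{equation}
\label{sums}
\begin{gathered}
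	\Big|\sum_{k}\sqrt{(X^2-k^2)_+}-\frac{\pi X^2}{2}\Big|+\sum_{|k|>X-2}\sqrt{(X^2-k^2)_+}\lesssim\min(X,\sqrt X),\\
	\sum_{|k|<X-1}\frac1{X-|k|}\lesssim\log(2+X).
\end{gathered}
\end{equation}
Only the first term for $X\ge1$ needs comment.
By Poisson summation it equals $X|\sum_{n\ge1}J_1(2\pi nX)/n|$, and $|J_1(r)|\lesssim r^{-1/2}$.

\begin{Lemma}
\label{crude}
There is an absolute constant $C$ such that, for any meridian with any endpoints,
\begin{equation}
\label{crudemode}
	N_k(\Sigma,\mu)\ge\Phi_k/\pi-1-C\cE_k
\end{equation}
and
\begin{equation}
\label{crudeweyl}
	N(\Sigma,\mu)\ge\frac{\Area(\Sigma)}{4\pi}\mu^2-C\mu L\log(2+\mu\max F)-2\mu\max F-1.
\end{equation}
\end{Lemma}

\begin{proof}
Let $k\ge0$, and consider the components $I$ of $\{\mu F>k+1\}$ which meet $\{\mu F\ge k+2\}$.
By Lemma~\ref{phase} with $\zeta=i\sqrt{q_k}$, the Dirichlet problem on $I$ has at least
\[
	\frac1\pi\int_I\sqrt{q_k}\,dt-\frac1\pi\int_I\frac{\mu|\dot F|}{\mu F-k}\,dt-1
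\]
eigenvalues below $\mu^2$.
Unless $I=[0,T]$, the second integral is at least $\log2$.
So there are at most $1+\cE_k/\log 2$ such components, and Dirichlet bracketing gives \eqref{crudemode}.
To obtain \eqref{crudeweyl}, sum over $|k|<\mu\max F$, and use \eqref{sums} with $X=\mu F$ together with $|\dot F|\,dt\le F\,dt=ds$.
\end{proof}

\begin{Lemma}
\label{monotone}
On a maximizer, the height $G$ is non-decreasing.
\end{Lemma}

\begin{proof}
The function $f=\log F$ satisfies $|\dot f|\le1$.
If $G$ is not monotone, then
\begin{equation}
\label{slack}
	\int_0^Te^f\sqrt{1-\dot f^2}\,dt=\int_0^T|\dot G|\,dt>h.
\end{equation}
Let $g(t)=\max\big(f(0)-t,\,f(T)-T+t\big)$.
Then $g\le f$, with equality at $0$ and $T$.
Also $g\ne f$, because $|\dot g|=1$ almost everywhere.
For small $\epsilon>0$, the function $f_\epsilon=(1-\epsilon)f+\epsilon g$ still makes the left side of \eqref{slack} exceed $h$.
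Define $G_\epsilon$ by $G_\epsilon(0)=0$ and $\dot G_\epsilon=\pm e^{f_\epsilon}(1-\dot f_\epsilon^2)^{1/2}$, with one change of sign placed so that $G_\epsilon(T)=h$.
Then $(e^{f_\epsilon},G_\epsilon)$ is the conformal parametrization of the meridian of a surface in $\cS$.
We have $e^{f_\epsilon}\le F$, strictly on an interval.
By Sturm comparison, every eigenvalue of every mode has strictly increased.
Hence so has $\lambda_j$, which is a contradiction.
\end{proof}

\section{Surfaces with a Neck}

We say that a surface in $\cS$ has a neck if there are arc length parameters $s_1$ and $s_2$ with
\[
	s_2-s_1\ge h/2,\qquad F(s_1)\le h/16,\qquad F(s_2)\le h/16.
\]
Here we compare such surfaces with $D$.
Lemmas~\ref{subsol} and~\ref{travel} show that a solution of \eqref{ode} keeps pace with the Bessel function.
Lemma~\ref{neck} is the comparison itself.
Lemma~\ref{horn} constructs surfaces which do at least as well as the discs.

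We take the following facts from~\cite[Chapters XIII and XV]{Wa}.
The $m$-th positive zero $\nu_{k,m}$ of $J_k$ exceeds $(m-\frac14)\pi$ for $k\ge0$, and
\begin{equation}
\label{mittag}
	\frac{J_{k+1}(r)}{J_k(r)}=\sum_{m\ge1}\frac{2r}{\nu_{k,m}^2-r^2}.
\end{equation}
The continuous argument $\vartheta$ of $J_0+iY_0$ with $\vartheta(0^+)=-\pi/2$ satisfies
\begin{equation}
\label{besselphase}
	\vartheta'(r)=\frac{2}{\pi r(J_0^2+Y_0^2)}\ge1.
\end{equation}

Dilating $\R^3$ by the factor $\mu$ replaces $\mu$ by $1$ in \eqref{ode}, and the first two lemmas use this normalization.
Let $k\ge0$, and let $u$ solve \eqref{ode} with $u(0)=0$ and $u'(0)>0$.
The function $v=u'+ku/F$ satisfies $v'=-u+(k-F')v/F$.
So the argument $\theta$ of $v+iu$ satisfies
\begin{equation}
\label{theta}
	\theta'=1-\frac{2k-F'}{F}\sin\theta\cos\theta,\qquad\theta(0)=0.
\end{equation}
In particular $\theta$ meets each multiple of $\pi/2$ at most once, and crosses it upward.
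Similarly, let $U(r)$ be a non-trivial real solution of Bessel's equation of order $k$.
An angle of $U$ is a continuous function $\Theta$ with $\cot\Theta=k/r-U'/U$.
It is determined up to a multiple of $\pi$, and
\begin{equation}
\label{Theta}
	-\frac{d\Theta}{dr}=1-\frac{2k+1}{r}\sin\Theta\cos\Theta.
\end{equation}
If $U=J_k$, then $\cot\Theta=J_{k+1}/J_k$, so $d\Theta/dr<0$ by \eqref{mittag} and \eqref{Theta}.

\begin{Lemma}
\label{subsol}
Suppose that $k=0$ or $U=J_k$.
If $\Theta(F(0))\le0$, then $\theta(s)\ge\Theta(F(s))$ for all $s$.
\end{Lemma}

\begin{proof}
Put $\psi=\Theta\circ F$ and $S=\sin\psi\cos\psi$.
By \eqref{Theta},
\[
	1-\frac{2k-F'}{F}S-\psi'=(1+F')\Big(1-\frac{2k}{F}S\Big).
\]
The last factor is positive.
This is clear for $k=0$, and for $U=J_k$ it follows from $d\Theta/dr<0$.
Therefore $\psi$ is a subsolution of \eqref{theta}.
\end{proof}

\begin{Lemma}
\label{travel}
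Let $n$ be the number of zeros of $J_k$ in $(0,F(0)]$.
Let $s_0$ and $s$ be points of $[0,L]$ with $s\ge s_0+2F(s_0)+2\pi$.
Then $\theta(s)>n\pi-\pi/2$.
If $k\ge1$, then $\theta(s)>n\pi$.
\end{Lemma}

\begin{proof}
We may assume $n\ge1$.
Let $\Theta$ be the angle of $J_k$ with $\Theta(0^+)=n\pi-\pi/2$.
Then $\Theta(\nu_{k,m})=(n-m)\pi$, so Lemma~\ref{subsol} applies.
As long as $\theta<n\pi-\pi/2$, we can write $\theta(s)=\Theta(r(s))$ with $0<r\le F$.
We claim that $\theta'-r'\ge1$ there.

If $\sin\theta\cos\theta\ge0$, then $r\le F$ gives $\theta'\ge-\frac{d\Theta}{dr}(r)>0$, and hence $r'\le-1$.
If $\sin\theta\cos\theta<0$ and $k\ge1$, then $\theta'\ge1$, and hence $r'<0$.
If $\sin\theta\cos\theta<0$ and $k=0$, then $F\ge r>\nu_{0,1}>2$.
In that case $\theta'\ge3/4$ and $|d\Theta/dr|\le5/4$, so $r'\le-3/5$.
The claim follows.

Suppose $\theta(s_0)<n\pi-\pi/2$, and let $m$ be the number of zeros of $J_k$ in $(0,r(s_0)]$.
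Then
\[
	n\pi-\pi/2-\theta(s_0)<(m+\tfrac12)\pi<r(s_0)+\pi.
\]
By the claim, $\theta$ reaches $n\pi-\pi/2$ before $s_0+2F(s_0)+\pi$.
Finally, if $k\ge1$, then $\theta'\ge1$ while $\theta$ lies between $n\pi-\pi/2$ and $n\pi$.
\end{proof}

For $k=0$, write $\theta_1$ for the angle $\theta$.
Let $\theta_2$ be the corresponding angle of the reversed meridian, regarded as a function of $s$, so that $\theta_2(L)=0$.
For every integer $m$, the functions $\theta_1$ and $m\pi-\theta_2$ solve the same differential equation.
Hence
\begin{equation}
\label{match}
	\theta_1(s)+\theta_2(s)-m\pi\ \text{ has the sign of }\ \theta_1(L)-m\pi\ \text{ for every } s.
\end{equation}
Also $N_0=\lceil\theta_1(L)/\pi\rceil-1$ and $\Nb_0=\lfloor\theta_1(L)/\pi\rfloor$.

\begin{Lemma}
\label{neck}
For all large $\mu$, every surface $\Sigma$ with a neck satisfies
\begin{equation}
\label{neckcount}
	N(\Sigma,\mu)\ge\Nb(D,\mu)-1.
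\end{equation}
If equality holds, then $|\Area(\Sigma)-\Area(D)|\le C/\mu$, and $D$ has a radial eigenvalue $\nu^2$ with
\begin{equation}
\label{resonance}
	0\le\mu-\nu\le\exp(-h\mu+C\sqrt\mu).
\end{equation}
If moreover $G$ is monotone, then $d_H(\Sigma,\Sigma_\Gold)\le C\mu^{-1/2}$.
\end{Lemma}

\begin{proof}
Dilate by $\mu$, so that the radii are $\mu R_i$ and the height is $\mu h$.
Fix $k\ge0$, and let $n_i$ be the number of zeros of $J_k$ in $(0,\mu R_i]$.
For large $\mu$, Lemma~\ref{travel} applies at the midpoint of $[s_1,s_2]$, from both ends of the meridian.
If $k\ge1$, Dirichlet bracketing at the midpoint gives $N_k\ge n_1+n_2$.
If $k=0$, then \eqref{match} gives $N_0\ge n_1+n_2-1$.
This proves \eqref{neckcount}.

Now assume equality, and let $k=0$.
Then $N_0=n_1+n_2-1$, so $\theta_1+\theta_2\le(n_1+n_2)\pi$ everywhere.
Define $a_i$ by $\theta_i(a_i)=n_i\pi-\pi/2$.
By Lemma~\ref{travel}, $a_2-a_1\ge\mu h/4-4\pi>2\pi$.
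Let $b$ be the point of $[a_1,a_2]$ where $\theta_1=n_1\pi$, or let $b=a_2$ if there is none.
Then $\theta_1<n_1\pi$ on $[a_1,b)$ and $\theta_2<n_2\pi$ on $(b,a_2]$.
Each estimate below has a counterpart for the reversed meridian.

First we show that $F$ is bounded on $[a_1,a_2]$.
If $F(s)>5$ for some $s$ in $[a_1,b-\pi)$, then $F\ge1$ and $\theta_1'\ge1/2$ on $[s,s+\pi]$.
This gives $\theta_1(s+\pi)\ge n_1\pi$, which is impossible.
So $F\le5$ on $[a_1,b-\pi)$ and on $(b+\pi,a_2]$.
One of these intervals is non-empty, hence $F<12$ on $[a_1,a_2]$.
On $[a_1,b)$, the function $y=-Fu'/u$ is finite and non-negative, and
\begin{equation}
\label{riccati}
	y'=F+\frac{y^2}{F}\ge2y.
\end{equation}
Since $y'\ge y^2/5$ on $[a_1,b-\pi)$, finiteness forces $y\le5$ on $[a_1,b-\pi-1]$.
Since also $y'\ge F$, we obtain
\begin{equation}
\label{neckarea}
	\int_{a_1}^{a_2}F\,ds\le C.
\end{equation}

Next we show that the meridian is almost horizontal on $[0,a_1]$.
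Let $s_*<a_1$ be the first point where $F=12$, and put
\[
	d=\int_0^{s_*}(1+F')\,ds=s_*+12-\mu R_1.
\]
Writing $1=(1+F')-F'$ gives $\int_0^{s_*}F^{-2}\,ds\le d/144+1/12$.
Apply Lemma~\ref{phase} with $\zeta=\frac12+iF$, for which $\dot\zeta+\zeta^2+F^2=\frac14+iF(1+F')$.
As $u$ has fewer than $n_1$ zeros in $(0,s_*)$,
\[
	\mu R_1+1\ge n_1\pi\ge s_*-\int_0^{s_*}\Big(\frac{1+F'}{F}+\frac1{4F^2}\Big)ds\ge s_*-\frac d6-1.
\]
Hence $d\le C$.
Lemma~\ref{travel} gives $a_1\le s_*+24+2\pi$.
Using $(G')^2\le2(1+F')$ and the Cauchy-Schwarz inequality, we conclude that
\begin{equation}
\label{flat}
	\int_0^{a_1}(1+F')\,ds\le C,\qquad\int_0^{a_1}|G'|\,ds\le C\sqrt\mu.
\end{equation}
In particular $F(s)=\mu R_1-s+O(1)$ on $[0,a_1]$, and this arc generates area $\pi\mu^2R_1^2+O(\mu)$.
Together with \eqref{neckarea}, this proves the area estimate.
If $G$ is monotone, then $0\le G\le\mu h$, and the estimate for $d_H$ follows from \eqref{flat} and the bound $F<12$ on $[a_1,a_2]$.
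In any case, \eqref{flat} yields
\begin{equation}
\label{necklength}
	a_2-a_1\ge\mu h-C\sqrt\mu.
\end{equation}

It remains to prove \eqref{resonance}.
Put $\tau_i=\mu R_i-\nu_{0,n_i}$, which lies in $[0,\pi)$ by \eqref{besselphase}.
We claim that
\begin{equation}
\label{tau}
	\tau_1\le Ce^{-2(b-a_1)}.
\end{equation}
We may assume $\tau_1>0$ and $b-a_1\ge\pi+2$.
The function $U=J_0+\tau_1Y_0$ has the same zeros as $\cos(\vartheta-\arctan\tau_1)$.
By \eqref{besselphase}, $\vartheta(\mu R_1)\ge(n_1-\frac12)\pi+\tau_1$, so $U$ has at least $n_1+1$ zeros in $(0,\mu R_1]$.
Choose the angle $\Theta$ of $U$ which equals $n_1\pi$ at the first zero.
Then $\Theta(\mu R_1)\le0$.
By \eqref{Theta}, $\Theta$ equals $n_1\pi-\pi/2$ at exactly one point $r_1$ and is larger on $(0,r_1)$.
So Lemma~\ref{subsol} gives $F(a_1)\ge r_1$.
Now $U'(r_1)=0$, which means $J_1(r_1)=-\tau_1Y_1(r_1)$.
Since $|J_1(r)/Y_1(r)|\lesssim r^2$ on $(0,1]$, we have $\tau_1\lesssim\min(1,r_1)^2$.
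Therefore
\[
	y(a_1+1)\ge\int_{a_1}^{a_1+1}F\,ds\ge\tfrac12\min(1,r_1)^2\gtrsim\tau_1.
\]
By \eqref{riccati}, $5\ge y(b-\pi-1)\ge e^{2(b-a_1-\pi-2)}y(a_1+1)$, and \eqref{tau} follows.
Likewise $\tau_2\le Ce^{-2(a_2-b)}$.
Multiplying these bounds and using \eqref{necklength} gives $\min(\tau_1,\tau_2)\le\exp(-h\mu+C\sqrt\mu)$.
Thus \eqref{resonance} holds with $\nu=\nu_{0,n_i}/R_i$ for $i=1$ or $i=2$.
\end{proof}

Equality in \eqref{riccati} requires $F'=2F$.
This suggests joining the discs by an exponential horn.

\begin{Lemma}
\label{horn}
For every $j$, we have $\Lambda_j\ge\lambda_j(D)$.
The inequality is strict if $\lambda_j(D)$ is radial and $\lambda_j(D)<\lambda_{j+1}(D)$.
\end{Lemma}

\begin{proof}
Given $\mu>0$, we construct $\Sigma$ in $\cS$ with $\Nb(\Sigma,\mu)\le\Nb(D,\mu)$, and with strict inequality if $\mu^2$ is a radial eigenvalue of $D$.
The first assertion then follows by taking any $\mu^2<\lambda_j(D)$, and the second by taking $\mu^2=\lambda_j(D)$.

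We may assume $\mu=1$.
If $1$ is a radial eigenvalue, label the circles so that $J_0(R_1)=0$.
Let the meridian run horizontally from $(R_1,0)$ to $(\epsilon,0)$, then rise with $F'=2F$ until it reaches height $h$, and then run horizontally to $(R_2,h)$.
On the rising arc, $F\to0$ uniformly as $\epsilon\to0$.
Only the finitely many modes with $|k|\le\max(R_1,R_2)$ have eigenvalues at most $1$.

Fix $k\ge0$, and let $n_i$ be the number of zeros of $J_k$ in $(0,R_i]$.
On the $i$-th horizontal arc, the solution which vanishes at $C_i$ is a solution $U$ of Bessel's equation with $U(R_i)=0$.
If $J_k(R_i)=0$, then $U$ is a multiple of $J_k$ and has $n_i-1$ zeros in $(0,R_i)$.
Otherwise $U$ has at most $n_i$ zeros there by Sturm separation, and $-U'/U\to+\infty$ as $r\to0$.
In both cases, for small $\epsilon$, this arc with a Neumann condition at its inner end has at most $n_i$ eigenvalues in $(0,1]$.
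If $k\ge1$, then $q_k<0$ on the rising arc, and Neumann bracketing gives $\Nb_k\le n_1+n_2$.

Let $k=0$.
At the inner end of the $i$-th horizontal arc, $\theta_i\le n_i\pi+o(1)$.
If $J_0(R_1)=0$, then $\theta_1=n_1\pi-\pi/2+o(1)$ at the inner end of the first arc.
On the rising arc $\theta_1'=1+\sin2\theta_1$, so $\theta_1$ cannot cross any value $m\pi-\pi/4$.
At the top of this arc, we therefore have $\theta_1+\theta_2<(n_1+n_2+1)\pi$, and $\theta_1+\theta_2<(n_1+n_2)\pi$ if $J_0(R_1)=0$.
By \eqref{match}, $\Nb_0\le n_1+n_2$, with strict inequality if $J_0(R_1)=0$.
\end{proof}

\section{Surfaces near the Catenoid}

Throughout this section a catenoid $\Sigma_\cat$ minimizes area, possibly together with $D$.
Lemma~\ref{stable} bounds the distance to $\Sigma_\cat$ by the excess area.
Lemma~\ref{airy} counts eigenvalues in the presence of a rough turning point, and Lemma~\ref{lattice} sums the rounding errors over the modes.
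These are combined in Lemma~\ref{twoterm}.

The meridian of $\Sigma_\cat$ has the conformal parametrization
\[
	\alpha_0(t)=\big(\kappa\cosh(t+t_0),\,\kappa t\big),\qquad0\le t\le T_0=h/\kappa,
\]
and we define $\alpha_0$ for all real $t$ by this formula.
We say that $\Sigma$ is near the catenoid if $|T-T_0|\le\delta$ and its meridian lies within distance $\delta$ of $\alpha_0([0,T_0])$.
The constant $\delta<\frac12\min(\kappa,T_0)$ is fixed by the next lemma, whose proof uses the classical Weierstrass field obtained from Lindel\"of's dilations, see~\cite{Bl}.
Put
\[
	E=\Area(\Sigma)-A.
\]

\begin{Lemma}
\label{stable}
If $\delta$ is small, then every surface near the catenoid satisfies
\[
	|T-T_0|+\|\alpha-\alpha_0\|_{L^\infty(0,T)}+\|\dot\alpha-\dot\alpha_0\|_{L^2(0,T)}\le C\sqrt E.
\]
In particular $d_H(\Sigma,\Sigma_\cat)\le C\sqrt E$.
\end{Lemma}

\begin{proof}
Put $\sigma_1=t_0$ and $\sigma_2=t_0+T_0$.
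We first find $b$ such that
\begin{equation}
\label{jacobi}
	\cosh\sigma-(\sigma-b)\sinh\sigma>0\quad\text{on }[\sigma_1,\sigma_2].
\end{equation}
If $\sigma_1\ge0$ take $b=\sigma_2$, and if $\sigma_2\le0$ take $b=\sigma_1$.
Otherwise
\[
	0\ge\frac{A-\Area(D)}{\pi\kappa^2}=\sum_{i=1}^2\Big(|\sigma_i|-\frac{1+e^{-2|\sigma_i|}}2\Big)\ge\sigma_2-\sigma_1-2,
\]
and $b=(\sigma_1+\sigma_2)/2$ works, because $|\sigma-b|\le1$.

By \eqref{jacobi}, the catenary is transverse to the rays from the point $(0,\kappa(b-t_0))$ of the axis.
So the dilations about this point of a slightly longer arc foliate an open sector.
The leaves are catenaries, hence geodesics of the metric $x^2(dx^2+dy^2)$.
Let $X(x,y)$ be the upward tangent vector to the leaves with Euclidean length $x$.
On a surface, the one-form dual to a unit geodesic vector field is closed.
Here this says that $X$ is a Euclidean gradient on the sector.
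For small $\delta$, the curves $\alpha$ and $\alpha_0|_{[0,T]}$ lie in a fixed compact subset of the sector, where $X$ is Lipschitz.
Since $\dot\alpha_0=X(\alpha_0)$, the line integral of $X$ from $(R_1,0)$ to $(R_2,h)$ is $A/2\pi$.
Since $|\dot\alpha|=|X(\alpha)|=F$,
\[
	\int_0^T|\dot\alpha-X(\alpha)|^2\,dt=2\int_0^TF^2\,dt-2\int_0^TX(\alpha)\cdot\dot\alpha\,dt=\frac E\pi.
\]
Gronwall's inequality now bounds $\alpha-\alpha_0$ and $\dot\alpha-\dot\alpha_0$.
Comparing heights at $t=T$ bounds $\kappa|T-T_0|$.
\end{proof}

\begin{Lemma}
\label{airy}
Let $Q(\tau)$ be Lipschitz on $[-a,b]$, where $a>0$ and $b\ge1$, with $Q(0)=0$ and $Q\le0$ on $[0,b]$.
Suppose $Q'=-\beta+\gamma$, where $\beta$ is $C^1$, $\beta(0)=1$, $\beta\ge1$ on $[-a,0]$, and
\[
	\|\beta'\|_{L^\infty}+\|\gamma\|_{L^2}\le\xi\le1.
\]
Suppose $z_0=Q(-a)\beta(-a)^{-2/3}\ge1$.
Impose a Dirichlet condition at $-a$ and a Dirichlet or Neumann condition at $b$.
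Then the number of negative eigenvalues of $-d^2/d\tau^2-Q$ is
\[
	\bigg\lceil\frac1\pi\int_{-a}^b\sqrt{Q_+}\,d\tau-\frac34+\omega\bigg\rceil,\qquad|\omega|\le C\big(\xi+z_0^{-3/2}+e^{-b}\big),
\]
where $C$ is an absolute constant.
\end{Lemma}

\begin{proof}
Let $\cA=\Ai+i\Bi$ and $Z(z)=\cA'(-z)/\cA(-z)$.
Then $Z'=Z^2+z$ and $\Im Z=1/(\pi|\cA(-z)|^2)>0$.
By the standard expansions~\cite[Chapter 11]{Ol}, as $z\to\infty$,
\[
	Z(z)=i\sqrt z+\frac1{4z}+O(z^{-5/2}),\qquad\arg\cA(-z)=\frac\pi4-\frac23z^{3/2}+o(1),
\]
where the argument is continuous and $\arg\cA(0)=\pi/3$.
So for $z\ge-1/2$,
\[
	\Im Z\gtrsim(1+z)^{1/2},\qquad|Z'|\lesssim(1+z)^{-1/2},\qquad|Z-2zZ'|\lesssim(1+z)^{-1}.
\]
Let $H$ be the primitive of $\Im Z-\sqrt{z_+}$ which vanishes at $+\infty$.
Then $|H'|\lesssim(1+z)^{-5/2}$ and $H(0)=\pi/4-\pi/3=-\pi/12$.

On $[-a,0]$ we have $Q\ge|\tau|-\sqrt{|\tau|}\ge(|\tau|-1)/2$.
Put $z=Q\beta^{-2/3}$ and $\zeta=\beta^{1/3}Z(z)$ there.
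Then $z\ge-1/2$ and $\beta^{2/3}(1+z)\ge(1+|\tau|)/2$.
Hence the function
\[
	B=\frac{|\gamma|}{\beta^{2/3}(1+z)}+\frac{|\beta'|}{\beta(1+z)^{3/2}}
\]
has integral $O(\xi)$ over $[-a,0]$.
Direct calculation gives
\[
	\zeta'+\zeta^2+Q=\beta^{-1/3}\gamma Z'(z)+\tfrac13\beta^{-2/3}\beta'\big(Z(z)-2zZ'(z)\big)=O(B\Im\zeta)
\]
and
\[
	\Im\zeta-\sqrt{Q_+}=\beta^{1/3}H'(z)=H'(z)\Big(-\frac{dz}{d\tau}+\frac{\gamma}{\beta^{2/3}}-\frac{2z\beta'}{3\beta}\Big)=-\frac{d}{d\tau}H(z)+O(B).
\]
By Lemma~\ref{phase}, the solution of $u''+Qu=0$ with $\phi(-a)=0$ has
\begin{equation}
\label{leftphase}
	\phi(0)=\int_{-a}^b\sqrt{Q_+}\,d\tau+\frac\pi{12}+O\big(\xi+z_0^{-3/2}\big).
\end{equation}

Let $v$ be a non-trivial solution satisfying the boundary condition at $b$.
Since $Q\le0$ on $[0,b]$, we can normalize $v(0)=1$, and $v$ is positive, convex and non-increasing on $[0,b)$.
In particular $0\le v\le1$ there and $|v'(b)|\le1$.
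On this interval $|Q+\tau|\le\xi(\sqrt\tau+\tau^2)$ and
\[
	(v'\Ai-v\Ai')'=-(Q+\tau)v\Ai.
\]
Integration gives $v'(0)=\Ai'(0)/\Ai(0)+O(\xi+e^{-b})$.
Now $\Ai'(0)-\overline{Z(0)}\Ai(0)=i/(\pi\overline{\cA(0)})$ has argument $5\pi/6$.
So the angle $\phi_v$ which Lemma~\ref{phase} assigns to $v$ may be chosen with
\begin{equation}
\label{rightphase}
	0<\phi_v(0)<\pi,\qquad\phi_v(0)=5\pi/6+O(\xi+e^{-b}).
\end{equation}
The number of negative eigenvalues is the number of zeros of $v$ in $(-a,0)$.
This is the number of integers $n\ge0$ for which $\phi_v+n\pi<\phi$ at $-a$.
The angles of two independent solutions never differ by a multiple of $\pi$, so we may test this inequality at $0$ instead.
The number is therefore $\lceil(\phi(0)-\phi_v(0))/\pi\rceil$, and the lemma follows from \eqref{leftphase} and \eqref{rightphase}.
\end{proof}

In the next lemma, curvature is required only of a comparison function $g$.

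\begin{Lemma}
\label{lattice}
Let $\mu\ge2$ and $B\ge1$, and let $I$ be a compact interval.
Let $g\in C^2(I)$ satisfy $|g''|\ge1/(B\mu)$ and $|g'|\le B\log\mu$.
Let $f-g$ have total variation at most $V$ on $I$.
Suppose $|\omega_k|\le\Omega(k)$, where $\Omega:I\to[0,1]$ is non-increasing.
Then
\[
	\bigg|\sum_{k\in I\cap\Z}\Big(\lceil f(k)+\omega_k\rceil-f(k)-\frac12\Big)\bigg|\le C_B\Big(\mu^{2/3}\log^3\mu+\mu^{1/3}V+\int_I\Omega\Big).
\]
\end{Lemma}

\begin{proof}
Let $K=\lceil\mu^{1/3}\rceil$.
The inequalities of Koksma and Erd\H os-Tur\'an~\cite[Chapter 2]{KN} give, for real $x_1,\ldots,x_K$,
\[
	\Big|\sum_{k=1}^K\big(\lceil x_k\rceil-x_k-\tfrac12\big)\Big|\le C+C\sum_{n=1}^K\frac1n\Big|\sum_{k=1}^Ke^{2\pi inx_k}\Big|.
\]
If the $x_k$ form an arithmetic progression with difference $\sigma$, the right side is at most
\[
	M(\sigma)=C+C\sum_{n=1}^K\frac1n\min\big(K,|\sin\pi n\sigma|^{-1}\big).
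\]
The function $M$ has period one, and $\int_0^1M\lesssim\log^2\mu$.

Fill $I$ with consecutive intervals $I_l=[k_l,k_l+K]$ with integer endpoints, and assign to $I_l$ the integers $k_l\le k<k_l+K$.
This omits at most $K$ terms of the sum, each of size $O(1)$.
For any $y$ in $I_l$, both $f(k)$ and $f(k)+\omega_k$ differ from $f(k_l)+g'(y)(k-k_l)$ by at most
\[
	\Delta_l=\operatorname{Var}_{I_l}(f-g)+K\operatorname{osc}_{I_l}g'+\Omega(k_l).
\]
Shift this progression by $\pm\Delta_l$ and use the monotonicity of the ceiling function.
This shows that the terms assigned to $I_l$ have a sum of modulus at most $M(g'(y))+2K\Delta_l$.
Now average over $y$ in $I_l$ and sum over $l$.
Since $g'$ is monotone, the substitution $\sigma=g'(y)$ gives
\[
	\frac1K\int_IM(g'(y))\,dy\le C_B\frac{\mu\log^3\mu}{K},
\]
and $\sum_lK\Delta_l\le KV+2BK^2\log\mu+K+\int_I\Omega$.
\end{proof}

Define
\[
	W(\mu)=\frac{A\mu^2-P\mu}{4\pi}.
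\]

\begin{Lemma}
\label{twoterm}
For large $\mu$, every surface $\Sigma$ near the catenoid with $E\le\mu^{-1}\log^2\mu$ satisfies
\begin{equation}
\label{lower}
	N(\Sigma,\mu)\ge W(\mu)+\frac{E\mu^2}{8\pi}-C\mu^{2/3}\log^3\mu.
\end{equation}
Moreover,
\begin{equation}
\label{catweyl}
	N(\Sigma_\cat,\mu)=W(\mu)+O\big(\mu^{2/3}\log^3\mu\big).
\end{equation}
\end{Lemma}

\begin{proof}
On $[0,T]$, put $\rho=F^2$, $\rho_0=\kappa^2\cosh^2(t+t_0)$ and $\eta=\rho-\rho_0$.
The functions $\rho$, $1/\rho$ and $\dot\rho$ are uniformly bounded.
By Lemma~\ref{stable},
\[
	\|\eta\|_{L^\infty}+\|\dot\eta\|_{L^2}\le\epsilon,\qquad\epsilon=C\sqrt E\lesssim\mu^{-1/2}\log\mu.
\]
Let $\rho_0$ attain its minimum $m^2$ over $[0,T]$ at $t_*$, which may be an endpoint.
Then $\kappa\le m\le R_i+O(\epsilon)$ for $i=1,2$.
Since $\ddot\rho_0\ge2\kappa^2$,
\begin{equation}
\label{convex}
	\rho_0(t)-m^2\ge\kappa^2(t-t_*)^2.
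\end{equation}
Put $w=\mu^{-1/3}$, so that $\epsilon=o(w)$, and write $x=|k|/\mu$.
Call $k$ exceptional if $x$ is within $w$ of $m$, $R_1$ or $R_2$, and regular otherwise.
Call an error admissible if it is
\[
	O\big(\mu^{2/3}\log^3\mu+\epsilon\mu^{4/3}\log\mu\big).
\]
We estimate the sum of $N_k-\Phi_k/\pi$ over three groups of modes.

\emph{Exceptional modes.}
There are $O(\mu^{2/3})$ of these.
Because $\rho_0$ is monotone on each side of $t_*$, we have $|\dot F|\le-\dot F+C|\dot\eta|$ on $[0,t_*]$ and $|\dot F|\le\dot F+C|\dot\eta|$ on $[t_*,T]$.
Insert this into the second integral in $\cE_k$.
The terms $\mp\dot F$ give derivatives of $\log\max(1,\mu F-|k|)$, so they contribute $O(\log\mu)$ for each $k$.
By \eqref{sums}, the remaining parts of $\cE_k$ have sum $O(\sqrt\mu+\epsilon\mu\log\mu)$ over all $k$.
So by \eqref{crudemode}, the sum of $N_k-\Phi_k/\pi$ over exceptional $k$ is bounded below by an admissible error.

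If $\Sigma=\Sigma_\cat$, this sum is also bounded above by an admissible error.
Indeed, replacing $q_k$ by $\tilde q=\max(q_k,1)$ can only increase the number of zeros.
The function $\tilde q$ is monotone on each side of $t_*$, so Lemma~\ref{phase} with $\zeta=i\sqrt{\tilde q}$ gives $N_k\le\Phi_k/\pi+C\log\mu$.

\emph{Regular modes with $x<m$.}
Put $p=\rho-x^2$.
By \eqref{convex}, both $p$ and $\rho_0-x^2$ are $\gtrsim m-x+(t-t_*)^2$.
For $\zeta=i\mu\sqrt p-\dot\rho_0/(4p)$ we have
\[
	\dot\zeta+\zeta^2+q_k=\frac{i\mu\dot\eta}{2\sqrt p}+O(p^{-2}).
\]
By Lemma~\ref{phase}, $N_k=\lceil\Phi_k/\pi-1+\omega_k\rceil$, where
\[
	|\omega_k|\lesssim\int_0^T\Big(\frac{|\dot\eta|}p+\frac1{\mu p^{5/2}}\Big)dt\lesssim\frac\epsilon w+\frac1{\mu w^2}=\epsilon\mu^{1/3}+\mu^{-1/3}.
\]
Write $\Phi_k=\mu\varphi(x)$ with $\varphi(x)=\int_0^T\sqrt{\rho-x^2}\,dt$, and define $\varphi_0$ in the same way from $\rho_0$.
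On $[0,m-w]$, differentiation under the integral gives
\[
	|\varphi_0'|\lesssim\log\mu,\qquad-\varphi_0''=\int_0^T\frac{\rho_0\,dt}{(\rho_0-x^2)^{3/2}}\gtrsim1,\qquad|\varphi'-\varphi_0'|\lesssim\frac{\epsilon}{m-x}.
\]
Apply Lemma~\ref{lattice} with $f(k)=\mu\varphi(k/\mu)/\pi-1$, $g(k)=\mu\varphi_0(k/\mu)/\pi$ and $V\lesssim\epsilon\mu\log\mu$.
Counting both signs of $k$, the sum of $N_k-\Phi_k/\pi$ over this group is $-\mu m$, up to an admissible error.

\emph{Regular modes with $x>m$.}
Cut $[0,T]$ at $t_*$ if this is an interior point.
A Dirichlet condition at the cut gives a lower bound for $N_k$, and a Neumann condition gives an upper bound.
The following estimates hold for either choice.
We treat $[0,t_*]$, the other part being symmetric with $R_2$ in place of $R_1$.
Let $N_k^1$ and $\Phi_k^1$ be the count and the integral of $\sqrt{(q_k)_+}$ on $[0,t_*]$.
If $x>R_1$, then $q_k<0$ there, and both vanish.
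So let $m+w\le x\le R_1-w$.

Let $t_k$ be the last zero of $q_k$ in $[0,t_*]$.
Then $q_k\le0$ on $[t_k,t_*]$, and $t_*-t_k\gtrsim w$.
On $[0,t_*]$ we have $\dot\rho_0=-\Pi(\rho_0)$, where $\Pi(y)=2\sqrt{y(y-\kappa^2)}$.
Hence $d=-\dot\rho_0(t_k)$ satisfies $d\gtrsim(x-m)^{1/2}\ge\mu^{-1/6}$.
Put $\ell=(\mu^2d)^{-1/3}$ and $t=t_k+\ell\tau$, and let
\[
	Q=\ell^2q_k,\qquad\beta=-\dot\rho_0/d,\qquad\gamma=\dot\eta/d.
\]
Then $dQ/d\tau=-\beta+\gamma$, and $\beta\ge1$ for $\tau\le0$ because $\rho_0$ is convex.
In the variable $\tau$,
\[
	\|\beta'\|_{L^\infty}\lesssim\frac\ell d\lesssim\mu^{-4/9},\qquad\|\gamma\|_{L^2}\le\frac{\epsilon}{d\sqrt\ell}\lesssim\frac{\epsilon\mu^{1/3}}{(x-m)^{5/12}}\lesssim\mu^{-1/36}\log\mu.
\]
In the notation of Lemma~\ref{airy}, we also have $b\gtrsim w/\ell\gtrsim\mu^{5/18}$ and
\[
	z_0=\mu^{2/3}(R_1^2-x^2)|\dot\rho_0(0)|^{-2/3}\gtrsim\mu^{1/3}.
\]
That lemma yields
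\begin{equation}
\label{turn}
	N_k^1=\Big\lceil\frac{\Phi_k^1}\pi-\frac34+\omega_k\Big\rceil,\qquad|\omega_k|\lesssim\mu^{-1/3}+\frac{\epsilon\mu^{1/3}}{(x-m)^{5/12}}.
\end{equation}

Now write $\Phi_k^1=\mu\psi(x)$ with $\psi(x)=\int_0^{t_*}\sqrt{(\rho-x^2)_+}\,dt$.
We compare $\psi$ with
\[
	\psi_0(x)=\int_{x^2}^{R_1^2}\frac{\sqrt{y-x^2}}{\Pi(y)}\,dy.
\]
Differentiating and substituting $y=x^2v^2$ gives
\[
	-\psi_0'(x)=\int_1^{R_1/x}\frac{dv}{\sqrt{(v^2-1)(v^2-\kappa^2/x^2)}}.
\]
This is $O(\log\mu)$, since $x\ge\kappa+w$.
The integrand decreases with $x$, so differentiating the upper limit shows that $\psi_0''\ge1/R_1$.

Define $t_\sharp<t_*$ by $\rho_0(t_\sharp)=(m+w/2)^2$.
Then $\rho<x^2$ on $[t_\sharp,t_*]$, and $\rho(0)=R_1^2$.
By the chain rule,
\[
	\psi(x)-\psi_0(x)=\int_0^{t_\sharp}\sqrt{(\rho-x^2)_+}\,\Big(1+\frac{\dot\rho}{\Pi(\rho)}\Big)dt.
\]
On $[0,t_\sharp]$, both $\rho-\kappa^2$ and $\rho_0-\kappa^2$ are $\gtrsim w+(t-t_*)^2$.
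For fixed $t$, the total variation of $\sqrt{(\rho-x^2)_+}$ over $x\ge\kappa$ is $\sqrt{\rho-\kappa^2}\lesssim\Pi(\rho)$.
Also $\dot\rho+\Pi(\rho)=\dot\eta+\Pi(\rho)-\Pi(\rho_0)$.
So the total variation of $\psi-\psi_0$ on $[m+w,R_1-w]$ is
\[
	\lesssim\int_0^{t_\sharp}\Big(|\dot\eta|+\frac{\epsilon}{\sqrt{w+(t-t_*)^2}}\Big)dt\lesssim\epsilon\log\mu.
\]
The positive regular $k$ with $m<x<R_1$ fill at most two intervals.
On each of them apply Lemma~\ref{lattice}, with $f(k)=\mu\psi(k/\mu)/\pi-3/4$ and $g(k)=\mu\psi_0(k/\mu)/\pi$.
By \eqref{turn} we can take $\int\Omega\lesssim\mu^{2/3}+\epsilon\mu^{4/3}$.
Counting both signs of $k$, the sum of $N_k^1-\Phi_k^1/\pi$ is $-\mu(R_1-m)/2$, up to an admissible error.

\emph{Summation.}
By \eqref{sums}, $\sum_k\Phi_k/\pi=(A+E)\mu^2/4\pi+O(\sqrt\mu)$.
The corrections found above add up to
\[
	-\mu m-\frac{\mu(R_1-m)}2-\frac{\mu(R_2-m)}2=-\frac{P\mu}{4\pi}.
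\]
Hence $N(\Sigma,\mu)\ge W(\mu)+E\mu^2/4\pi$, up to an admissible error.
This gives \eqref{lower}, because
\[
	C\sqrt E\,\mu^{4/3}\log\mu\le\frac{E\mu^2}{8\pi}+2\pi C^2\mu^{2/3}\log^2\mu.
\]
For $\Sigma_\cat$ we have $\epsilon=0$ and all the estimates are two-sided, which gives \eqref{catweyl}.
\end{proof}

\section{Convergence to an Area Minimizer}

We now return to arbitrary circles.
Lemma~\ref{dichotomy} shows that the last two sections cover every surface with a large $j$-th eigenvalue.
Lemma~\ref{main} collects the resulting estimates, and the theorems follow from it.

Let $\lambda_j^*$ be the largest of the $j$-th eigenvalues of the area minimizers.
By Lemma~\ref{horn}, $\Lambda_j\ge\lambda_j^*$.
Call $\Sigma$ in $\cS$ a competitor for $j$ if $\lambda_j(\Sigma)\ge\lambda_j^*$.
Every maximizer is a competitor.
Define $W$ as before.
By \eqref{discweyl} and \eqref{catweyl}, both counting functions of any area minimizer $\Sigma_*$ equal $W(\mu)+O(\mu^{2/3}\log^3\mu)$.
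So if $\Sigma$ is a competitor for a large $j$ and $\mu^2=\lambda_j(\Sigma)$, then $\mu$ is large and
\begin{equation}
\label{compete}
	N(\Sigma,\mu)<j\le\Nb(\Sigma_*,\mu)\le W(\mu)+C\mu^{2/3}\log^3\mu.
\end{equation}

\begin{Lemma}
\label{dichotomy}
Let $j$ be large, and let $\Sigma$ be a competitor for $j$.
Then either a catenoid minimizes area and $\Sigma$ is near it, or $D$ minimizes area and $\Sigma$ has a neck.
\end{Lemma}

\begin{proof}
Take a sequence of competitors with $j\to\infty$.
It suffices to prove the conclusion along a subsequence.
Suppose we select from each meridian one arc or two disjoint arcs, of uniformly bounded length, each containing an endpoint of the meridian.
By Dirichlet bracketing, \eqref{crudeweyl} and \eqref{compete},
\begin{equation}
\label{arcs}
	\text{the selected arcs generate total area at most }A+o(1).
\end{equation}
In particular, for fixed $a>0$, arcs which contain an endpoint and satisfy $F\ge a$ have uniformly bounded length.
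Otherwise subarcs of length $A/a$ would violate \eqref{arcs}.

Suppose first that $\min F$ is bounded away from zero along a subsequence.
Here we argue as in~\cite[Lemma 4.4]{cat}.
The lengths are bounded, and the areas tend to $A$.
Parametrize the meridians over $[0,1]$ with constant speed.
Along a further subsequence, the lengths tend to some $L$, and the meridians tend uniformly to a curve $\alpha=(F,G)$ with $F>0$ and speed at most $L$.
Then $2\pi L\int_0^1F=A$, while $\alpha$ generates area at least $A$.
So $\alpha$ has speed $L$ and generates an area minimizing catenoid.
The conformal lengths tend to $L\int_0^1F^{-1}=T_0$.
Hence the surfaces are eventually near the catenoid.

Otherwise $\min F\to0$.
Fix a positive $a<\min(R_1,R_2,h/16)$, and let $s_1$ and $s_2$ be the first and last points where $F=a$.
Put
\[
	d_1=\int_0^{s_1}(1+F')\,ds=s_1-R_1+a,
\]
and define $d_2$ in the same way for the reversed meridian.
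The arc $[0,s_1]$ generates area
\[
	\pi(R_1^2-a^2)+2\pi\int_0^{s_1}F(1+F')\,ds\ge\pi(R_1^2-a^2)+2\pi ad_1.
\]
Applying \eqref{arcs} to $[0,s_1]$ and $[s_2,L]$ gives
\[
	\Area(D)-2\pi a^2+2\pi a\limsup(d_1+d_2)\le A\le\Area(D).
\]
Since $a$ can be arbitrarily small, $D$ minimizes area.
Moreover $d_1+d_2\le2a$ eventually, so
\[
	\int_0^{s_1}|G'|\,ds\le\sqrt{2s_1d_1}\le\sqrt{8R_1a},
\]
and similarly on $[s_2,L]$.
If $a$ was chosen small, this gives $s_2-s_1\ge G(s_2)-G(s_1)\ge h/2$.
So the surfaces eventually have a neck.
\end{proof}

\begin{Lemma}
\label{main}
Let $j$ be large, let $\Sigma$ be a competitor for $j$, and put $\mu^2=\lambda_j(\Sigma)$.
Then
\begin{equation}
\label{jW}
	j=W(\mu)+O\big(\mu^{2/3}\log^3\mu\big).
\end{equation}
In the first case of Lemma~\ref{dichotomy}, $\Sigma$ satisfies the estimates in Theorem~\ref{shape}{\rm(a)}.
In the second case, $\Sigma$ satisfies the area estimate in Theorem~\ref{shape}{\rm(b)}, and also the distance estimate if it is a maximizer.
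In the second case we also have
\begin{equation}
\label{gain}
	\lambda_j(\Sigma)-\lambda_j(D)\le\exp\Big(-h\sqrt{\lambda_j(D)}+Cj^{1/4}\Big),
\end{equation}
and this case arises for at most $Cn^{5/6}$ indices $j\le n$.
\end{Lemma}

\begin{proof}
In the first case, $F$ and $L$ are uniformly bounded.
So \eqref{crudeweyl} and \eqref{compete} give $E\lesssim\mu^{-1}\log\mu$, and Lemma~\ref{twoterm} applies.
Comparing \eqref{lower} with \eqref{compete} gives \eqref{jW} and $E\lesssim\mu^{-4/3}\log^3\mu$.
By \eqref{jW}, $\mu$ is comparable to $\sqrt j$.
Now (a) follows from Lemma~\ref{stable}.

In the second case, \eqref{neckcount} and \eqref{compete} with $\Sigma_*=D$ give
\[
	\Nb(D,\mu)-1\le N(\Sigma,\mu)\le j-1\le\Nb(D,\mu)-1.
\]
So equality holds in \eqref{neckcount}, and $j=\Nb(D,\mu)$.
This gives \eqref{jW}, and the estimates in (b) follow from Lemmas~\ref{neck} and~\ref{monotone}.
Since $j=\Nb(D,\mu)$, the radial eigenvalue in \eqref{resonance} satisfies $\nu^2\le\lambda_j(D)\le\mu^2$.
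This proves \eqref{gain}.
It also shows that $\sqrt{\lambda_j(D)}$ lies in $[\nu,\nu+1/\nu]$.
By \eqref{discweyl}, such an interval contains $\sqrt{\lambda_j(D)}$ for only $O(\nu^{2/3})$ indices $j$.
For $j\le n$ we have $\nu\lesssim\sqrt n$, which leaves $O(\sqrt n)$ choices of $\nu$.
Hence there are $O(n^{5/6})$ indices in all.
\end{proof}

\begin{proof}[Proof of Theorem \ref{value}]
Each radial eigenvalue of $D$ equals $\lambda_j(D)$ for exactly one $j$ with $\lambda_j(D)<\lambda_{j+1}(D)$.
By Lemma~\ref{horn} and \eqref{exist}, each such $j$ admits a maximizer.

Solving \eqref{jW} gives $\mu=\sqrt{4\pi j/A}+O(1)$ and
\[
	\mu^2=\frac{4\pi j}A+\frac PA\mu+O\big(j^{1/3}\log^3j\big).
\]
So the $j$-th eigenvalue of every competitor has the expansion \eqref{expansion}, with a uniform remainder.
The same is true of $\lambda_j^*$, by \eqref{discweyl} and \eqref{catweyl}.
Finally, $\Lambda_j$ is the supremum over the competitors if there are any, and equals $\lambda_j^*$ otherwise.
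\end{proof}

\begin{proof}[Proof of Theorem \ref{shape}]
The two alternatives exclude each other for large $j$.
So everything except the last assertion is contained in Lemma~\ref{main}.
Suppose $\Sigma_\cat$ and $D$ both minimize area.
McKean and Singer~\cite{MS} showed that a smooth compact surface with area $A$, boundary length $P$ and Euler characteristic $\chi$ satisfies
\[
	\sum_je^{-t\lambda_j}=\frac A{4\pi t}-\frac P{8\sqrt{\pi t}}+\frac\chi6+o(1)\qquad\text{as }t\to0^+.
\]
The discs have $\chi=2$ and the catenoid has $\chi=0$.
Therefore
\[
	\frac13+o(1)=\sum_j\Big(e^{-t\lambda_j(D)}-e^{-t\lambda_j(\Sigma_\cat)}\Big)\le t\sum_j\big(\lambda_j(\Sigma_\cat)-\lambda_j(D)\big)_+.
\]
The last series must diverge, so $\lambda_j(\Sigma_\cat)>\lambda_j(D)+j^{-2}$ for infinitely many $j$.
These $j$ admit maximizers by \eqref{exist}.
When $j$ is large, these maximizers violate \eqref{gain}, so they satisfy (a).
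\end{proof}

\begin{proof}[Proof of Theorem \ref{discs}]
The lower bound in \eqref{expsmall} and its strictness are Lemma~\ref{horn}.
For large $j$, every competitor falls under the second case of Lemma~\ref{dichotomy}.
So Lemma~\ref{main} gives the upper bound in \eqref{expsmall}, and shows that at most $Cn^{5/6}$ indices $j\le n$ admit a maximizer.
For large $n$, there are at least $C^{-1}\sqrt n$ distinct radial eigenvalues below $\lambda_n(D)$.
As in the proof of Theorem~\ref{value}, each gives an index $j\le n$ with a maximizer.
If $j$ admits no maximizer, then $\Lambda_j=\lambda_j(D)$ by \eqref{exist} and Lemma~\ref{horn}, and no surface in $\cS$ attains this value.
\end{proof}

\end{document}
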